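\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\bbc}{\mathbf{c}}
\newcommand{\bbp}{\mathbf{p}}
\newcommand{\bbq}{\mathbf{q}}
\newcommand{\bbw}{\mathbf{w}}
\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bby}{\mathbf{y}}
\newcommand{\bbz}{\mathbf{z}}
\newcommand{\demand}{\bbx^{\mathcal{D}}}
\newcommand{\demandnb}{x^{\mathcal{D}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
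\newcommand{\KL}{\mathrm{KL}}

\title{A Short Proof that Proportional Response Converges\\ in Gross Substitutes Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung, Cole and Tao extended proportional response to Fisher markets with gross substitutes utilities and normal goods. They proved that prices and allocations converge to equilibrium, and that the average price converges at rate $\calO(1/T)$ in KL divergence. We give a short, self-contained proof of these results, with the same constant in the rate. The proof writes the slack in their key inequality as the integral of a nonnegative function of one variable. The slope of this function gives an explicit lower bound on the slack. Convergence of the allocations follows from that bound, with no separate treatment of boundary allocations. The same argument proves their theorem on lazy proportional response in Arrow-Debreu markets.
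\end{abstract}

\section{Introduction}

A competitive equilibrium exists in very general markets \citep{AD54}, but existence does not explain how traders with only local information could reach one. Proportional response (PR) offers one explanation. Buyers place bids, each good is divided in proportion to the bids on it, and each buyer then revises her bids in light of what she received. Its convergence was first studied for linear and constant elasticity of substitution (CES) utilities \citep{WZ07,Zhang11,BDX11,CCT18}.

\citet{CCT25} took PR beyond homogeneous utilities. Under their rule, a buyer with budget $e$ and utility $u$ who has just received the bundle $\bbx$ bids
\[
e\,\frac{x_j\nabla_j u(\bbx)}{\sum_k x_k\nabla_k u(\bbx)}
\]
on good $j$. Their main result is that prices and allocations converge to equilibrium when demands satisfy gross substitutes (GS) and all goods are normal.

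Their proof has two long parts. The first proves an inequality between a buyer's demands at two price vectors. It moves one vector to the other by a sequence of operations of two kinds, and estimates the effect of each operation. The second deduces convergence of the allocations from the equality case of this inequality. The obstacle there is that the prices supporting a bundle can diverge as the bundle nears the boundary of the orthant. This is handled by truncating prices, by several lemmas on supporting prices, and by separate arguments for interior and boundary limit points.

\paragraph{Our contributions.}
We keep the potential function of \citet{CCT25} and replace both long parts.
\begin{enumerate}
\item We prove the inequality without a price adjustment procedure (Lemma~\ref{lem:key}). Given prices $\bbp,\bbq$ and a number $s>0$, we write down the buyer's budget equation at the prices $\min\{\bbq,\bbp/s\}$. It shows that a certain quantity $g(s)$ is nonnegative, and the slack in the inequality is exactly $\int_0^\infty g(s)\,ds$.
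\item The graph of $g$ lies above a triangle, whose area bounds the slack from below. Consequently, a buyer with small slack can almost afford her equilibrium bundle at the prices supporting her current bundle. Every limit point of the allocations therefore gives every buyer at least her equilibrium utility, and only the equilibrium allocation does that (Lemma~\ref{lem:alloc}). We never take a limit of supporting prices, so no counterpart of Lemma~3, Corollary~17 or Lemmas~18--20 of \citet{CCT25} is needed.
\end{enumerate}
These two lemmas yield all three convergence theorems of \citet[Theorems 9, 10 and 24]{CCT25}. They also yield a rate for the buyers' utilities (Remark~\ref{rem:rate}).

\paragraph{Further Related Work.}
The KL divergence of the bids was used as a potential by \citet{Zhang11} and \citet{BDX11}. Lazy PR and its potential are due to \citet{BDR21}. From \citet{CCT25} we take the corresponding prices, the one-step calculations for both potentials, and the statement of Lemma~\ref{lem:key} with right-hand side $0$. The idea of rescaling prices in order to invoke normality is also theirs (their Claim~15). We reprove everything that we use from these papers.

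Ordering goods by their price ratios goes back at least to the stability analysis of t\^atonnement by \citet{ABH59}. Comparing two price vectors through their coordinatewise minimum or maximum is a standard way to use GS. For indivisible goods, \citet{SHA16} combine it with a uniform price shift to show that demand flows toward the goods whose prices rose less. Our integral is the usual layer-cake formula, and the last step of Lemma~\ref{lem:alloc} is the argument of the first welfare theorem.

The dynamics have since been extended to public goods and total complements by \citet{TZ26}, and to markets with production by \citet{TXZ26}. We treat the original model and compare with the original proof. We have not examined the deferred proofs of these two extensions.

\paragraph{Roadmap}
Section~\ref{sec:setting} sets up the model. Section~\ref{sec:fisher} contains the whole proof for Fisher markets, and Section~\ref{sec:exchange} applies it to exchange markets.

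\paragraph{Notations}
Inequalities and minima of vectors are coordinatewise, and $(a)_+=\max\{a,0\}$. For $\bba\ge0$ and $\bbc>0$, let $\KL(\bba\|\bbc)=\sum_k a_k\log(a_k/c_k)$, where $0\log0=0$. This is convex in $\bbc$. If the entries of $\bba$ and those of $\bbc$ both sum to $M$, Pinsker's inequality says that $\KL(\bba\|\bbc)\ge\|\bba-\bbc\|_1^2/(2M)$.

\section{Setting of Fisher markets}\label{sec:setting}

There are $n$ buyers and $m$ divisible goods, with one unit of each good. Buyer $i$ has budget $e_i>0$ and utility $u_i:\RR^m_{\ge0}\to\RR$. An \emph{allocation} is an array $\bbx\ge0$ with $\sum_i x_{ij}=1$ for all $j$. Utilities are continuous, and differentiable at positive bundles.\footnote{This regularity is also in force in \citet{CCT25}, who propose the rule for differentiable utilities and pass to limits in the demand function. As there, partial derivatives may be infinite on the boundary.} The two assumptions below are those of \citet{CCT25}.

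\begin{assumption}\label{as:utility}
Each $u_i$ is strictly concave and strictly increasing.
\end{assumption}

\paragraph{Buyer Demand}
For $\bbp>0$ and $e>0$, let $\demand_i(\bbp,e)$ be the maximizer of $u_i$ over $\{\bbz\ge0:\bbp^\top\bbz\le e\}$. It is unique by strict concavity, and it costs exactly $e$ by strict monotonicity. Also $\demand_i(\bbp/s,e)=\demand_i(\bbp,se)$ for all $s>0$, because the two budget sets coincide.

\paragraph{Gross Substitutes and Normal Goods}
The second assumption is invoked only in the proof of Lemma~\ref{lem:key}.

\begin{assumption}\label{as:gs}
The demand of each buyer $i$ has the following properties.
\begin{itemize}
\item \textbf{GS:} if $0<\bbp\le\bbp'$ and $p_j=p'_j$, then $\demandnb_{ij}(\bbp,e)\le\demandnb_{ij}(\bbp',e)$.
\item \textbf{Normality:} if $e\le e'$, then $\demand_i(\bbp,e)\le\demand_i(\bbp,e')$.
\end{itemize}
\end{assumption}

\paragraph{Corresponding Price}
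Let $\bbx_i>0$. Since $u_i$ is concave and strictly increasing, $\nabla u_i(\bbx_i)>0$. The \emph{corresponding price} of $\bbx_i$ is
\[
\bbq_i(\bbx_i)=e_i\,\frac{\nabla u_i(\bbx_i)}{\bbx_i^\top\nabla u_i(\bbx_i)}>0.
\]

\begin{observation}\label{obs:support}
If $\bbx_i>0$, then $\bbx_i=\demand_i(\bbq_i(\bbx_i),e_i)$.
\end{observation}
\begin{proof}
At these prices $\bbx_i$ costs $e_i$. Any affordable $\bbz$ thus has $\nabla u_i(\bbx_i)^\top(\bbz-\bbx_i)\le0$, and concavity gives $u_i(\bbz)\le u_i(\bbx_i)$.
\end{proof}

\paragraph{Fisher market equilibrium}
A buyer with a strictly increasing utility has no optimal bundle if some good is free. So equilibrium prices are positive, all goods are sold, and the usual definition takes the following form.

\begin{definition}
An allocation $\bbx^*$ and prices $\bbp^*>0$ form a \emph{Fisher market equilibrium} if $\bbx_i^*=\demand_i(\bbp^*,e_i)$ for all $i$.
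\end{definition}

Fix any equilibrium,\footnote{An exchange economy with continuous, concave, strictly increasing utilities and strictly positive endowments has an equilibrium \citep{AD54}. To obtain a Fisher market equilibrium, endow buyer $i$ with the share $e_i/\sum_k e_k$ of every good and scale the prices to sum to $\sum_k e_k$.} and let $b^*_{ij}=p_j^*x^*_{ij}$. Some of these bids may be zero. They satisfy $\sum_i b^*_{ij}=p^*_j$ and $\sum_j b^*_{ij}=e_i$, so $\sum_j p_j^*=\sum_i e_i$.

\section{Proportional Response Dynamics in Fisher markets}\label{sec:fisher}

PR starts from bids $\bbb^0>0$ with $\sum_j b^0_{ij}=e_i$ for all $i$. In round $t\ge0$ it sets
\begin{equation}\label{eq:pr}
p_j^t=\sum_i b^t_{ij},\qquad x^t_{ij}=\frac{b^t_{ij}}{p^t_j},\qquad b^{t+1}_{ij}=x^t_{ij}\,q_{ij}(\bbx^t_i).
\end{equation}
By induction all these numbers are positive, and the bids of buyer $i$ always sum to $e_i$. In particular, $\bbb^t$, $\bbp^t$, $\bbb^*$ and $\bbp^*$ all have total $\sum_i e_i$.

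\subsection{Convergence Results}

Under Assumptions~\ref{as:utility} and~\ref{as:gs}, we prove the following two theorems of \citet{CCT25}. The bound in the first is the $\calO(1/T)$ bound that they establish.

\begin{theorem}\label{thm:prices}
The prices satisfy $\bbp^t\to\bbp^*$, and for every $T\ge1$,
\[
\KL\Big(\bbp^*\,\Big\|\,\frac1T\sum_{t=1}^{T}\bbp^t\Big)\le\frac{\KL(\bbb^*\|\bbb^0)}{T}.
\]
\end{theorem}

\begin{theorem}\label{thm:alloc}
The allocations satisfy $\bbx^t\to\bbx^*$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:prices}}

Both theorems rest on one lemma about a single buyer, which we prove in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $\bbp,\bbq>0$ and $e>0$, and put $\bby=\demand_i(\bbp,e)$ and $\bbx=\demand_i(\bbq,e)$. Then, for every good $k$,
\begin{equation}\label{eq:key}
\bbp^\top(\bbx-\bby)+\sum_j p_jy_j\log\frac{q_j}{p_j}~\ge~\frac{p_ky_k}{2m^2}\Big(1-\frac{p_k}{q_k}\Big)_+^2 .
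\end{equation}
\end{lemma}

For an allocation $\bbx>0$, define the \emph{slack} of buyer $i$ by
\[
\Delta_i(\bbx)=(\bbp^*)^\top(\bbx_i-\bbx_i^*)+\sum_j b^*_{ij}\log\frac{q_{ij}(\bbx_i)}{p^*_j}.
\]
By Observation~\ref{obs:support}, this is the left-hand side of \eqref{eq:key} for $\bbp=\bbp^*$, $\bbq=\bbq_i(\bbx_i)$ and $e=e_i$. Hence $\Delta_i(\bbx)\ge0$. The linear terms cancel in the sum over buyers, since $\sum_i\bbx_i=\sum_i\bbx_i^*$. Therefore
\begin{equation}\label{eq:slack}
\Delta(\bbx):=\sum_i\Delta_i(\bbx)=\sum_{ij}b^*_{ij}\log\frac{q_{ij}(\bbx_i)}{p^*_j}\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
By \eqref{eq:pr}, $b^{t+1}_{ij}/b^t_{ij}=q_{ij}(\bbx^t_i)/p^t_j$. Thus
\[
\KL(\bbb^*\|\bbb^t)-\KL(\bbb^*\|\bbb^{t+1})=\sum_{ij}b^*_{ij}\log\frac{q_{ij}(\bbx^t_i)}{p^t_j}=\KL(\bbp^*\|\bbp^t)+\Delta(\bbx^t).
\]
All the divergences are nonnegative, and so is $\Delta(\bbx^t)$. Summing over $t$ gives
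\begin{equation}\label{eq:sum}
\sum_{t\ge0}\KL(\bbp^*\|\bbp^t)+\sum_{t\ge0}\Delta(\bbx^t)\le\KL(\bbb^*\|\bbb^0).
\end{equation}
So $\KL(\bbp^*\|\bbp^t)\to0$, and $\bbp^t\to\bbp^*$ by Pinsker's inequality. The bound for the average price follows from \eqref{eq:sum} and the convexity of $\KL(\bbp^*\|\cdot)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}
Let $r_j=p_j/q_j$. For $s>0$, define
\[
g(s)=\begin{cases}
\displaystyle\sum_{j:\,r_j>s}\big(q_jx_j-p_jy_j/s\big)&\text{if } s\ge1,\\[3ex]
\displaystyle\sum_{j:\,r_j\le s}\big(p_jy_j/s-q_jx_j\big)&\text{if } s<1.
\end{cases}
\]
Whether $r_j$ is above or below $1$, good $j$ contributes
\[
\int_1^{r_j}\big(q_jx_j-p_jy_j/s\big)\,ds=(p_j-q_j)x_j-p_jy_j\log r_j
\]
to $\int_0^\infty g(s)\,ds$. Since $\bbq^\top\bbx=e=\bbp^\top\bby$, this integral equals the left-hand side of \eqref{eq:key}.

\medskip\noindent\emph{The function $g$ is nonnegative.}
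Fix $s$. Let $\bbz=\demand_i(\bbp/s,e)=\demand_i(\bbp,se)$ and $\bbw=\min\{\bbq,\bbp/s\}$. If $r_j>s$, then $w_j=q_j$, and GS gives $\demandnb_{ij}(\bbw,e)\le x_j$. If $r_j\le s$, then $w_j=p_j/s$, and GS gives $\demandnb_{ij}(\bbw,e)\le z_j$. The buyer spends her whole budget at prices $\bbw$, so
\begin{equation}\label{eq:budget}
e\le\sum_{j:\,r_j>s}q_jx_j+\sum_{j:\,r_j\le s}p_jz_j/s .
\end{equation}
If $s\ge1$, then $\bbz\ge\bby$ by normality. Substituting $e=\sum_j p_jz_j/s$ in \eqref{eq:budget} gives
\[
\sum_{j:\,r_j>s}q_jx_j\ge\sum_{j:\,r_j>s}p_jz_j/s\ge\sum_{j:\,r_j>s}p_jy_j/s .
\]
If $s<1$, then $\bbz\le\bby$ by normality. Substituting $e=\sum_j q_jx_j$ in \eqref{eq:budget} gives
\[
\sum_{j:\,r_j\le s}q_jx_j\le\sum_{j:\,r_j\le s}p_jz_j/s\le\sum_{j:\,r_j\le s}p_jy_j/s .
\]
In both cases $g(s)\ge0$. This proves \eqref{eq:key} when $r_k\ge1$.

\medskip\noindent\emph{The graph of $g$ lies above a triangle.}
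Suppose $r_k<1$. The other ratios cut $(r_k,1)$ into at most $m$ open intervals. Let $(s_0,s_1)$ be a longest one. On it, the set $\{j:r_j\le s\}$ is fixed and contains $k$, so $g'(s)\le-p_ky_k/s^2\le-p_ky_k$. As $g\ge0$, it follows that $g(s)\ge p_ky_k(s_1-s)$ on this interval. Hence
\[
\int_0^\infty g(s)\,ds\ge\frac{p_ky_k}{2}(s_1-s_0)^2\ge\frac{p_ky_k}{2m^2}(1-r_k)^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alloc}}

By \eqref{eq:sum}, $\Delta(\bbx^t)\to0$. Theorem~\ref{thm:alloc} is therefore a consequence of the next lemma, which does not refer to the dynamics.

\begin{lemma}\label{lem:alloc}
Any sequence of allocations $\bbx^t>0$ with $\Delta(\bbx^t)\to0$ converges to $\bbx^*$.
\end{lemma}

\begin{proof}
Let $\beta$ be the smallest positive entry of $\bbb^*$. Let $\theta_i^t$ be the minimum of $1$ and the ratios $p_k^*/q_{ik}(\bbx_i^t)$ over the goods $k$ with $x^*_{ik}>0$. Lemma~\ref{lem:key} gives
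\begin{equation}\label{eq:theta}
\frac{\beta}{2m^2}(1-\theta_i^t)^2\le\Delta_i(\bbx^t)\le\Delta(\bbx^t),
\end{equation}
so $\theta_i^t\to1$. At prices $\bbq_i(\bbx_i^t)$, the bundle $\theta_i^t\bbx_i^*$ costs at most $(\bbp^*)^\top\bbx_i^*=e_i$. The buyer's demand at these prices is $\bbx_i^t$, so
\begin{equation}\label{eq:utility}
u_i(\bbx_i^t)\ge u_i(\theta_i^t\bbx_i^*).
\end{equation}

The set of allocations is compact, so it suffices to show that every limit point $\tilde\bbx$ of the sequence equals $\bbx^*$. By \eqref{eq:utility} and continuity, $u_i(\tilde\bbx_i)\ge u_i(\bbx_i^*)$ for all $i$. Since $\bbx_i^*$ is the unique best affordable bundle at prices $\bbp^*$, we get $(\bbp^*)^\top\tilde\bbx_i\ge e_i$, with equality only if $\tilde\bbx_i=\bbx_i^*$. But $\sum_i(\bbp^*)^\top\tilde\bbx_i=\sum_j p_j^*=\sum_i e_i$, so equality holds for every $i$.
\end{proof}

\begin{remark}\label{rem:rate}
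The proof also gives a rate for utilities. By \eqref{eq:utility} and concavity, $u_i(\bbx_i^*)-u_i(\bbx_i^t)\le(1-\theta_i^t)\big(u_i(\bbx_i^*)-u_i(\mathbf{0})\big)$. Combining \eqref{eq:sum} and \eqref{eq:theta} with the Cauchy--Schwarz inequality yields
\[
\frac1T\sum_{t=1}^T\big(u_i(\bbx_i^*)-u_i(\bbx_i^t)\big)_+\le m\,\big(u_i(\bbx_i^*)-u_i(\mathbf{0})\big)\sqrt{\frac{2\,\KL(\bbb^*\|\bbb^0)}{\beta T}} .
\]
\end{remark}

\section{Setting of Exchange markets}\label{sec:exchange}

Now the goods are partitioned into nonempty sets $\calG_1,\dots,\calG_n$, and agent $i$ earns her income by selling the goods in $\calG_i$. The utilities are as in Section~\ref{sec:setting}.

\begin{definition}
An allocation $\bbx^*$ and prices $\bbp^*>0$ form an \emph{exchange market equilibrium} if $\bbx_i^*=\demand_i(\bbp^*,e_i^*)$ for all $i$, where $e_i^*=\sum_{j\in\calG_i}p_j^*$.
\end{definition}

\subsection{Lazy Proportional Response Dynamics}

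In round $t$, agent $i$ holds money $B_i^t$ and spends $e_i^t=\alpha_iB_i^t$ of it, for a fixed $\alpha_i\in(0,1)$. The process starts from $B_i^0>0$ and bids $\bbb^0>0$ with $\sum_j b^0_{ij}=e_i^0$. Prices and allocations are formed as in \eqref{eq:pr}, and then
\[
B_i^{t+1}=(1-\alpha_i)B_i^t+\sum_{j\in\calG_i}p_j^t,\qquad
b^{t+1}_{ij}=e_i^{t+1}\,\frac{x^t_{ij}\nabla_ju_i(\bbx_i^t)}{\sum_k x^t_{ik}\nabla_ku_i(\bbx_i^t)} .
\]
All these numbers stay positive. The total money $\sum_iB_i^t$ is constant, so $b^t_{ij}$ and $e_i^t$ are bounded above.

\subsection{Convergence Result}

The third theorem of \citet{CCT25} follows from Lemma~\ref{lem:alloc} as well.

\begin{theorem}\label{thm:exchange}
If $(\bbx^*,\bbp^*)$ is an exchange market equilibrium, then the allocations of lazy PR satisfy $\bbx^t\to\bbx^*$.
\end{theorem}

\begin{proof}
The pair $(\bbx^*,\bbp^*)$ is an equilibrium of the Fisher market with budgets $e_i^*$. Define $\bbb^*$, $\bbq_i$ and $\Delta$ with respect to that market. The potential
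\[
\Psi^t=\KL(\bbb^*\|\bbb^t)+\sum_i\frac{1-\alpha_i}{\alpha_i}\,e_i^*\log\frac{e_i^*}{e_i^t}
\]
is bounded below, because $b^t_{ij}$ and $e_i^t$ are bounded above. The two update rules can be written as
\[
\frac{b^{t+1}_{ij}}{b^t_{ij}}=\frac{e_i^{t+1}}{e_i^*}\cdot\frac{q_{ij}(\bbx_i^t)}{p_j^*}\cdot\frac{p_j^*}{p_j^t},
\qquad
\frac{e_i^{t+1}}{e_i^*}=(1-\alpha_i)\frac{e_i^t}{e_i^*}+\sum_{j\in\calG_i}\frac{\alpha_ip_j^*}{e_i^*}\cdot\frac{p_j^t}{p_j^*}.
\]
The first identity and \eqref{eq:slack} give
\[
\Psi^t-\Psi^{t+1}=\Delta(\bbx^t)+\sum_i\frac{e_i^*}{\alpha_i}\bigg[\log\frac{e_i^{t+1}}{e_i^*}-(1-\alpha_i)\log\frac{e_i^t}{e_i^*}-\sum_{j\in\calG_i}\frac{\alpha_ip_j^*}{e_i^*}\log\frac{p_j^t}{p_j^*}\bigg].
\]
The weights $1-\alpha_i$ and $\alpha_ip_j^*/e_i^*$ in the second identity sum to $1$, so each bracket is nonnegative by concavity of the logarithm. Hence $0\le\Delta(\bbx^t)\le\Psi^t-\Psi^{t+1}$, and $\sum_t\Delta(\bbx^t)$ is finite. Lemma~\ref{lem:alloc} now gives $\bbx^t\to\bbx^*$.
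\end{proof}

\section{Conclusion}

The analysis of PR needs gross substitutes for one inequality only, the budget comparison \eqref{eq:budget}. Combined with normality and integrated over the threshold $s$, it shows that the potential decreases. The size of the decrease then controls both the prices and the utilities.

The factor $m^2$ in Lemma~\ref{lem:key} comes from a pigeonhole step, and we have not tried to optimize it. We leave open whether it can be replaced by an absolute constant, which would remove the factor $m$ from Remark~\ref{rem:rate}.

\end{document}
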